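# Calabi–Yau models of some Siegel threefolds: an elementary construction

Claude

*Autonomous unpublished manuscript*

## Introduction

A Calabi–Yau manifold in this note is a smooth complex projective threefold with $b_1=0$ that carries a nowhere vanishing holomorphic three-form. Freitag and Salvati Manni [FS1] found such manifolds among the desingularizations of Siegel threefolds. They considered a product $T$ of six theta constants, which is a modular form of weight three with a character $\chi$ for the Hecke group $\Gamma_{2,0}[2]$. Write $\Gamma_{2,0}[2]_{\mathfrak n}$ for the kernel of $\chi$, and $\Gamma_{\mathfrak n}$ for the intersection of this kernel with $\Gamma_2[2]$. We give a short proof of their main result ([FS1], 2.7).

**Theorem.** *For every group $\Gamma'$ with $\Gamma_{\mathfrak n}\subset\Gamma'\subset\Gamma_{2,0}[2]_{\mathfrak n}$, the Satake compactification of $\mathbb H_2/\Gamma'$ has a desingularization which is a projective Calabi–Yau manifold. Its Calabi–Yau form is $T\,dz_0\wedge dz_1\wedge dz_2$.*

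The original proof uses Igusa's desingularization in level four, the vanishing orders of the fifteen conjugates of $T$ along its boundary, and the theorem of Bridgeland, King and Reid [BKR] on $G$-Hilbert schemes. A second method [FS2], [FS3] starts from the threefold of van Geemen and Nygaard [GN] and studies the stabilizers of its 96 nodes. It reaches many more groups than we do, but for projective models it also depends on [BKR]. Siegel Calabi–Yau manifolds are also discussed in the recent book [FS4].

The closest earlier work is that of Cynk, Freitag and Salvati Manni [CFS]. They show that the threefold of the group $\Gamma_2[2]\cap\Gamma_{2,0}[4]$ is a fourfold covering $V$ of $\mathbb P^3$, branched along two tetrahedra. They resolve it by blowing up twelve points and then twelve lines, one after another. This resolution depends on an ordering of the lines, and for the larger groups they refer to the method of [FS1].

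We take the covering $V$ and the blow-up of the twelve points from [CFS]. Our observation is that from there on one operation suffices for all groups $\Gamma'$: **blow up the reduced singular locus, divide by a minimal normal subgroup, and repeat.** The blow-up is canonical, so the remaining group still acts and every variety is projective. Only three local models occur. The idea of resolving symmetrically and dividing in stages is taken from Ito's treatment of trihedral singularities [It] (compare [IIN]), and the three local resolutions are familiar toric ones.

No toroidal compactification, Hilbert scheme or general existence theorem for crepant resolutions is needed, and we never have to locate a zero of $T$. Besides standard facts on the Satake compactification, we quote three classical facts on theta constants, listed in Section 1, and the Grauert–Riemenschneider vanishing theorem, which is used only for $b_1=0$.

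The proof occupies Sections 1 and 2. Sections 3 and 4 are supplements. They recover the algebraic version of the theorem in [FS1], which concerns an intersection of a quadric and a quartic in $\mathbb P^5$ and its quotients.

## 1. Theta constants of genus two

The group $\Gamma_2=\mathrm{Sp}(2,\mathbb Z)$ of integral symplectic $4\times4$ matrices $M=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ acts on the Siegel half plane $\mathbb H_2$, whose points we write as $Z=\left(\begin{smallmatrix}z_0&z_1\\ z_1&z_2\end{smallmatrix}\right)$. The subgroups $\Gamma_2[l]$ and $\Gamma_{2,0}[l]$ are defined by $M\equiv E$ and by $C\equiv0 \bmod l$, respectively. On forms of weight $k$ the group acts by $(f|M)(Z)=\det(CZ+D)^{-k}f(MZ)$.

For a subgroup $\Gamma$ of finite index, let $A(\Gamma)$ be the graded ring of modular forms of integral weight with trivial multipliers. The Satake compactification $X(\Gamma)=\operatorname{Proj}A(\Gamma)$ is a normal projective threefold, and the complement of $\mathbb H_2/\Gamma$ in it has dimension one. If $\Delta$ is normal of finite index in $\Gamma$, then $X(\Gamma)=X(\Delta)/\Gamma$. See [Fr] for these facts.

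The ten theta constants are
$$\vartheta[m](Z)=\sum_{g\in\mathbb Z^2}e^{\pi i\,(Z[g+a/2]+b\cdot(g+a/2))},\qquad m=(a,b),\quad a,b\in\{0,1\}^2,\quad a\cdot b\ \text{even}.$$
Here $Z[x]={}^txZx$. We identify $\{0,1\}^2$ with $\mathbb F_2^2$ and put $f_a(Z)=\vartheta[a,0](2Z)$. We use the following classical results ([Ig2] for (a) and (b), [Ig1] for (c)).

**(a)** Each $M\in\Gamma_2$, acting in weight $1/2$, permutes the $\vartheta[m]$ up to non-zero constant factors. If $M\in\Gamma_{2,0}[2]$, it permutes the four with $a=0$ among themselves. A product of two theta constants lies in $A(\Gamma_2[8])$.

**(b)** One has $\vartheta[a,b]^2=\sum_{x}(-1)^{b\cdot x}f_xf_{x+a}$.

**(c)** The $\vartheta[m]^4$ generate the even weight part of $A(\Gamma_2[2])$. The product $\chi_5$ of all ten $\vartheta[m]$ lies in $A(\Gamma_2[2])$.

Put
$$\Theta=\prod_b\vartheta[0,b],\qquad T=\chi_5/\Theta,\qquad \omega=T\,dz_0\wedge dz_1\wedge dz_2 .$$
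By (a) there is a character $\chi$ of $\Gamma_{2,0}[2]$ with $T|M=\chi(M)T$. This defines the groups of the introduction. Since $Z\mapsto MZ$ has Jacobian $\det(CZ+D)^{-3}$, the group $\Gamma_{2,0}[2]_{\mathfrak n}=\ker\chi$ preserves $\omega$. (The other fourteen sextuples of characteristics in [FS1] give conjugate groups, and hence the same varieties.)

### A covering of projective space

Let $R\subset A(\Gamma_2[8])$ be the graded ring generated by the ten $\vartheta[m]^4$, the four $\vartheta[0,b]^2$ and $\Theta$. By (a) it is stable under $\Gamma_{2,0}[2]$. To describe it we set
$$t_a=f_a^2,\qquad s_b=\vartheta[0,b]^2,\qquad u=\prod_a f_a,\qquad v=\Theta .$$
From (b) and the definitions we get
$$s_b=\sum_a(-1)^{a\cdot b}t_a,\qquad u^2=P:=\prod_a t_a,\qquad v^2=Q:=\prod_b s_b. \tag{1}$$
Conversely, $4t_a=\sum_b(-1)^{a\cdot b}s_b$. Put $p_a=\sum_x t_xt_{x+a}$. Squaring (b) gives
$$s_b^2=\sum_a(-1)^{a\cdot b}p_a,\qquad\qquad \vartheta[a,b]^4=2p_a\pm8u\quad(a\ne0), \tag{2}$$
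where both signs occur for each $a\neq0$. So the $\vartheta[m]^4$ span the same space as the $s_b^2$ together with $u$. Hence $R=\mathbb C[t,u,v]$, where $t$ stands for the four $t_a$.

**1.1 Lemma.** *The $t_a$ are algebraically independent. The ring $R$ is normal, and it is free over $\mathbb C[t]$ with basis $1,u,v,uv$.*

*Proof.* The ring $A(\Gamma_2[8])$ is integral over its ring of invariants $A(\Gamma_2[2])$. By (c) it is therefore integral over $R$, and hence over $\mathbb C[t]$. It has transcendence degree four, so the $t_a$ are independent.

The polynomial $PQ$ is square free. Hence $\mathbb C(t,u,v)$ has degree four over $\mathbb C(t)$, and its Galois group consists of the sign changes of $u$ and $v$. Suppose that $g_0+g_1u+g_2v+g_3uv$, with $g_i\in\mathbb C(t)$, is integral over $\mathbb C[t]$. Each summand is a linear combination of the conjugates of this element, so it is integral too. Thus $g_0$, $g_1^2P$, $g_2^2Q$ and $g_3^2PQ$ are polynomials. Since $PQ$ is square free, all $g_i$ are polynomials. ∎

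So $V=\operatorname{Proj}R$ is a normal fourfold covering of $\mathbb P^3$, branched along the eight planes $t_a=0$ and $s_b=0$. The group $\Gamma_{2,0}[2]$ acts on $V$. Let $\Delta$ be the group of all $M\in\Gamma_2[2]$ which act trivially. It contains $\Gamma_2[8]$ and is normal in $\Gamma_{2,0}[2]$.

**1.2 Proposition.** *One has $V=X(\Delta)$ and $\Delta\subset\Gamma_{\mathfrak n}$. The order of $\Gamma_{2,0}[2]/\Delta$ divides $3\cdot2^k$ for some $k$.*

*Proof.* The inclusions $\mathbb C[\vartheta[m]^4]\subset R\subset A(\Gamma_2[8])$ give finite surjective maps
$$X(\Gamma_2[8])\longrightarrow V\longrightarrow X(\Gamma_2[2]).$$
The composite is a Galois covering with group $\Gamma_2[2]/\pm\Gamma_2[8]$. Since $V$ is normal, Galois theory gives $V=X(\Delta)$.

An element of $\Delta$ fixes the rational function $\Theta/\vartheta[0]^4$ on $V$. By (c) it also fixes $\vartheta[0]^4$ and $\chi_5$. Hence it fixes $\Theta$ and $T$.

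Finally, $\Gamma_{2,0}[2]/\Gamma_2[2]$ has order $48$, and $\Gamma_2[2]/\Gamma_2[8]$ is a $2$-group. ∎

According to [CFS], one has $\Delta=\Gamma_2[2]\cap\Gamma_{2,0}[4]$. We shall not need this.

## 2. The desingularization

Let $Y$ be a normal projective threefold. A *volume form* on $Y$ is a rational three-form $\eta$ with neither zeros nor poles on the regular locus. A *crepant resolution* is a birational morphism $W\to Y$ from a smooth projective variety on which $\eta$ is again a volume form. Over the regular locus of $Y$ the Jacobian of such a morphism has no zeros, so it is an isomorphism there.

Suppose that a finite group $H\subset\operatorname{Aut}Y$ preserves $\eta$. The stabilizer of a smooth point acts linearly in suitable local coordinates, and then it lies in $\mathrm{SL}(3,\mathbb C)$. In particular it contains no reflection. So $Y\to Y/H$ is unramified in codimension one, and $\eta$ is a volume form on the normal projective variety $Y/H$.

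We call $Y$ *mild* if in the analytic topology it is locally isomorphic to quotients $\mathbb C^3/K$, where $K\subset \mathrm{SL}(3,\mathbb C)$ is an elementary abelian $2$-group (possibly trivial) or has order three.

### A mild model of $V$

In an affine chart $t_a=1$ of $\mathbb P^3$, with the other three $t$'s as coordinates $\xi_1,\xi_2,\xi_3$, put
$$\eta=\frac{d\xi_1\wedge d\xi_2\wedge d\xi_3}{uv}.$$
Since $uv$ has weight four, the four charts give the same rational form on $V$ up to sign. We fix one of these signs.

Each $s_b$ involves all four $t_a$, and each $t_a$ involves all four $s_b$. Hence any three of these eight linear forms are independent, and no vertex of one of the tetrahedra $P=0$, $Q=0$ lies on the other. A point on more than three of the planes therefore lies on exactly two faces of each tetrahedron. There are finitely many such points, namely the twelve obtained from $(1:\pm1:0:0)$ by permuting coordinates.

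Let $\tilde{\mathbb P}^3$ be the blow-up of these points, and let $V'$ be its normalization in the function field of $V$. Then $V'$ is projective, and there is a birational morphism $V'\to V$. A graded automorphism of $R$ acts linearly on the $t_a$ and preserves the branch locus in $\mathbb P^3$. So it permutes the twelve points and acts on $V'$.

**2.1 Lemma.** *The variety $V'$ is mild. The form $\eta$ is a volume form on $V'$, and hence on $V$.*

*Proof.* We claim that at each point of $\tilde{\mathbb P}^3$ there are analytic coordinates $\xi_1,\xi_2,\xi_3$ and disjoint sets $I,J\subset\{1,2,3\}$ such that, after rescaling $u$ and $v$,
$$u^2=\prod_{i\in I}\xi_i,\qquad v^2=\prod_{j\in J}\xi_j,\qquad \eta=\text{unit}\cdot\frac{d\xi_1\wedge d\xi_2\wedge d\xi_3}{uv}. \tag{3}$$
Away from the exceptional planes this holds because at most three of the eight planes meet, they meet transversally, and units have local square roots.

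Now let $e=0$ be a local equation of an exceptional plane. Under the blow-up, each of $P$, $Q$ and the numerator of $\eta$ acquires exactly the factor $e^2$. These factors disappear when we replace $u,v$ by $u/e,\,v/e$. The strict transforms of the four planes cut the exceptional plane in four lines, no three of them concurrent. So at most two of the strict transforms pass through the given point, and they are transversal. This proves the claim.

The space defined by (3) is normal, by the argument of 1.1, so it is the local model of $V'$. If $I$ or $J$ is empty, it falls into isomorphic sheets and we take one of them. Substitute
$$\xi_i=w_i^2\quad(i\in I\cup J),\qquad \xi_i=w_i\quad(i\notin I\cup J),\qquad u=\prod_{i\in I}w_i,\qquad v=\prod_{j\in J}w_j .$$
This identifies the space with $\mathbb C^3/K$, where $K$ changes an even number of signs in $I$ and an even number in $J$. The form $\eta$ becomes a unit times $dw_1\wedge dw_2\wedge dw_3$. ∎

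### Quotients of mild threefolds

**2.2 Lemma.** *Let $Y$ be mild, with a volume form. The blow-up $\tilde Y$ of its reduced singular locus is a crepant resolution, and every automorphism of $Y$ lifts to $\tilde Y$.*

*Proof.* The blow-up is projective, and automorphisms lift because they preserve its center. The remaining assertions are analytically local. So we may take $Y=\mathbb C^3/K$ with $K$ diagonal and, up to a unit, the form $dx\wedge dy\wedge dz$.

Let $\rho=e^{2\pi i/3}$. A group $K$ of order three is generated, up to the order of the coordinates, by $\operatorname{diag}(\rho,\rho^2,1)$ or by $\rho E$. An elementary abelian $2$-group is contained in the group $K_4$ of even sign changes. The quotients by proper subgroups of $K_4$ occur locally in $\mathbb C^3/K_4$. So there are three cases.

The singular locus is the image of the points with non-trivial stabilizer. Let $\mathfrak a$ be its radical ideal in the ring $B$ of invariants. The blow-up is covered by the spectra of the rings $B[\mathfrak a/g]$, where $g$ runs through generators of $\mathfrak a$. Up to permutations of the variables, these charts are as follows.

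| $K$ | generators of $B$ | generators of $\mathfrak a$ | $g$ | $(p,q,r)$ |
|---|---|---|---|---|
| $K_4$ | $x^2,\ y^2,\ z^2,\ xyz$ | $xyz,\ x^2y^2,\ x^2z^2,\ y^2z^2$ | $xyz$ | $(yz/x,\ xz/y,\ xy/z)$ |
| | | | $x^2y^2$ | $(x^2,\ y^2,\ z/(xy))$ |
| $\langle\operatorname{diag}(\rho,\rho^2,1)\rangle$ | $xy,\ x^3,\ y^3,\ z$ | $xy,\ x^3,\ y^3$ | $xy$ | $(x^2/y,\ y^2/x,\ z)$ |
| | | | $x^3$ | $(x^3,\ y/x^2,\ z)$ |
| $\langle\rho E\rangle$ | cubic monomials | cubic monomials | $x^3$ | $(x^3,\ y/x,\ z/x)$ |

In the last case the charts $g=x^3,y^3,z^3$ suffice, since the cube of any cubic monomial is a product of three of these.

In every row $B[\mathfrak a/g]=\mathbb C[p,q,r]$. Indeed, $p,q,r$ are among the generators of $B[\mathfrak a/g]$, and the other generators are monomials in them:

1. $x^2=qr,\quad y^2=pr,\quad z^2=pq,\quad xyz=pqr$.
2. $z^2=pqr^2,\quad xyz=pqr,\quad z^2/y^2=pr^2,\quad z^2/x^2=qr^2$.
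3. $xy=pq,\quad x^3=p^2q,\quad y^3=pq^2$.
4. $xy=pq,\quad y^3=p^2q^3,\quad y^3/x^3=pq^3$.
5. The cubic monomials have the form $pq^ir^j$, and $g=p$.

So all charts are smooth. Moreover $pqr=xyz$ in every row. As $p,q,r$ are independent Laurent monomials in $x,y,z$, we have
$$\frac{dp\wedge dq\wedge dr}{pqr}=c\,\frac{dx\wedge dy\wedge dz}{xyz}$$
with a constant $c\neq0$. Hence $dp\wedge dq\wedge dr=c\,dx\wedge dy\wedge dz$, and the resolution is crepant. ∎

**2.3 Proposition.** *Let $Y$ be mild, with a volume form $\eta$. Let $H\subset\operatorname{Aut}Y$ preserve $\eta$ and have order dividing $3\cdot2^k$. Then $Y/H$ has a crepant resolution.*

*Proof.* We use induction on the order of $H$. For the trivial group this is 2.2.

The group $H$ permutes the at most three cosets of a Sylow $2$-subgroup, and the kernel of this action is a $2$-group. Hence $H$ is solvable. If $H\ne1$, a minimal normal subgroup $N\neq1$ is therefore elementary abelian. It is a $2$-group or has order three.

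By 2.2 the group $H$ acts on the smooth variety $\tilde Y$. The stabilizers in $N$ act through $\mathrm{SL}(3,\mathbb C)$, so $\tilde Y/N$ is mild, with volume form $\eta$. The induction hypothesis, applied to the action of $H/N$ on $\tilde Y/N$, gives a crepant resolution of $\tilde Y/H$. We compose it with the birational morphism $\tilde Y/H\to Y/H$. ∎

**2.4 Proposition.** *Let $H\subset\operatorname{Aut}V$ be a group of order dividing $3\cdot2^k$ which is induced by graded automorphisms of $R$ and preserves $\eta$. Then $V/H$ has a Calabi–Yau desingularization with Calabi–Yau form $\eta$.*

*Proof.* By 2.1 and 2.3 there is a crepant resolution $f:W\to V'/H\to V/H$. We have to show that $b_1(W)=0$.

The theorem of Grauert and Riemenschneider [GR] says that $R^if_*\Omega^3_W=0$ for $i>0$, for any birational morphism $f$ from a smooth projective threefold onto a projective variety. Here $\Omega_W^3\cong\mathcal O_W$, and $f_*\mathcal O_W=\mathcal O_{V/H}$ by normality. Hence
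$$H^1(W,\mathcal O)=H^1(V/H,\mathcal O)=H^1(V,\mathcal O)^H.$$
By 1.1 the direct image of $\mathcal O_V$ on $\mathbb P^3$ is $\mathcal O\oplus\mathcal O(-2)^2\oplus\mathcal O(-4)$, which has no $H^1$. So $b_1(W)=2\dim H^1(W,\mathcal O)=0$. ∎

We can now prove the theorem of the introduction.

**2.5 Theorem.** *Let $\Delta\subset\Gamma'\subset\Gamma_{2,0}[2]_{\mathfrak n}$. Then $X(\Gamma')$ has a desingularization which is a projective Calabi–Yau manifold with Calabi–Yau form $\omega$. In particular this holds for every group between $\Gamma_{\mathfrak n}$ and $\Gamma_{2,0}[2]_{\mathfrak n}$.*

*Proof.* By 1.2 we have $\Delta\subset\Gamma_{\mathfrak n}$ and $X(\Gamma')=V/H$, where $H=\Gamma'/\Delta$ has order dividing $3\cdot2^k$. The group $\Gamma'$ preserves $\omega$. By 2.4 it is enough to show that $\omega$ is a constant multiple of $\eta$.

Outside a subset of codimension two, the map $\mathbb H_2\to\mathbb H_2/\Delta$ has the local form $(x,y,z)\mapsto(x^n,y,z)$. An invariant holomorphic three-form can there be written as $h(x^n,y,z)\,x^{n-1}dx\wedge dy\wedge dz$, so it is holomorphic on the quotient. The Satake boundary has codimension two as well. Hence $\omega/\eta$ is a holomorphic function on $V$ outside codimension two. Since $V$ is normal and compact, this function extends to $V$ and is constant. The constant is non-zero because $T\ne0$. ∎

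## 3. Equations

We now describe $X=X(\Gamma_{\mathfrak n})$. Number the elements of $\mathbb F_2^2$ by $0,1,2,3$, starting with zero. Multiplying out the product $Q$, and then exchanging the roles of $s$ and $t$, we find
$$Q=\sum t_i^4-2\sum_{i<j}t_i^2t_j^2+8P,\qquad 256P=\sum s_i^4-2\sum_{i<j}s_i^2s_j^2+8Q. \tag{4}$$
So the six forms $r_i=s_i^2$, $u$, $v$ of weight two satisfy
$$v^4=r_0r_1r_2r_3,\qquad 256u^2=\sum r_i^2-2\sum_{i<j}r_ir_j+8v^2. \tag{5}$$
Let $L$ be the group of even sign changes of the $s_i$. It fixes $Q$, and by (4) it fixes $P$. So it acts on $R$, with $u$ and $v$ fixed.

**3.1 Proposition.** *The normal variety $X$ equals $V/L$. It is the complete intersection in $\mathbb P^5$ defined by (5) or, after a linear change of coordinates, by*
$$y_5^4=y_0y_1y_2(y_0+y_1+y_2+y_3+y_4),\qquad 2y_5^2=y_0y_1+y_0y_2+y_1y_2-y_3y_4 .$$

*Proof.* The $L$-invariants in $\mathbb C[s]=\mathbb C[t]$ are $\mathbb C[r]\oplus\mathbb C[r]\,v^2$. By 1.1 the normal ring $R^L$ is free over $\mathbb C[r]$ with basis $u^iv^j$, where $0\le i\le1$ and $0\le j\le3$. The relations (5) reduce every polynomial in $r,u,v$ to a combination of this basis, so they are defining relations.

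By (2), $R^L$ is generated by the $\vartheta[m]^4$ and $\Theta$. As in 1.2, $\operatorname{Proj}R^L$ is therefore the Satake compactification for the stabilizer of $\Theta$ in $\Gamma_2[2]$. This stabilizer is $\Gamma_{\mathfrak n}$.

The change of coordinates is given by
$$y_i=r_i\quad(i\le2),\qquad y_0+\dots+y_4=r_3,\qquad y_4-y_3=16u,\qquad y_5=v.\qquad ∎$$

The next lemma shows that 2.5 applies to a subgroup of index two in each group between $\Gamma_2[2]$ and $\Gamma_{2,0}[2]$.

**3.2 Lemma.** *The character $\chi$ is quadratic, and it is non-trivial on $\Gamma_2[2]$.*

*Proof.* The character of $\chi_5$ factors through $\Gamma_2/\Gamma_2[2]\cong S_6$. It is thus quadratic and trivial on $\Gamma_2[2]$, so we may consider the character of $\Theta$ instead of $\chi$.

By (5), $\Theta^2$ is a polynomial in the $\vartheta[m]^4$. By 1.1, $\Theta$ is not. Hence, by (c), its character has order exactly two on $\Gamma_2[2]$. The group $\Gamma_{2,0}[2]$ is generated by $\Gamma_2[2]$ and the matrices with $C=0$. For such a matrix, both $\Theta$ and $\Theta|M$ tend to $1$ at $Z=i\lambda E$ as $\lambda\to\infty$, so they are equal. ∎

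## 4. The Calabi–Yau form and its symmetries

Following [FS1], we use the coordinates $x_0=p_0$, $x_i=p_i/2$ for $i=1,2,3$, $x_4=u$ and $x_5=v$. By (2), the $r_i$ are the four expressions $x_0\pm2x_1\pm2x_2\pm2x_3$ with an even number of minus signs. Put
$$\ell=x_0^2-4(x_1^2+x_2^2+x_3^2),\qquad \sigma=x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2 .$$
Then (5) reads $x_5^4=\ell^2-64\sigma+64x_0x_1x_2x_3$ and $x_5^2=\ell+32x_4^2$. Eliminating $x_5$ from the first equation, we obtain the defining equations
$$16x_4^4+\ell x_4^2+\sigma=x_0x_1x_2x_3,\qquad x_5^2=\ell+32x_4^2. \tag{6}$$

Let $G\cong(\mathbb Z/2\mathbb Z)^3\rtimes S_3$ be the group generated by

1. the permutations of $x_1,x_2,x_3$, with $x_5$ multiplied by the sign of the permutation,
2. the even sign changes of $x_1,x_2,x_3$,
3. the simultaneous sign change of $x_4$ and $x_5$.

**4.1 Theorem.** *Up to a non-zero constant factor,*
$$\omega=\frac{x_4^4}{(x_1x_2x_3-2x_0x_4^2)\,x_5}\;d(x_1/x_4)\wedge d(x_2/x_4)\wedge d(x_3/x_4).$$
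*The group $G$ preserves $X$ and $\omega$. For every subgroup $H\subset G$, the variety $X/H$ has a Calabi–Yau desingularization with Calabi–Yau form $\omega$.*

*Proof.* On a normal complete intersection of a quadric and a quartic in $\mathbb P^5$, the Poincaré residue is a volume form. In the chart $x_4=1$ it is $dx_1\wedge dx_2\wedge dx_3$ divided by the Jacobian of (6) with respect to $x_0,x_5$. This Jacobian is $2x_5(2x_0-x_1x_2x_3)$, which gives the displayed expression. By 2.5, $\omega$ is also a volume form on $X$, and two volume forms differ by a constant factor.

The generators of $G$ visibly preserve (6) and this expression. Each of them permutes the $r_i$ and multiplies $u,v$ by signs. By (4), $P$ and $Q$ are symmetric in the $s_i$, so the same permutation of the $s_i$ defines a lift to $R$. These lifts and $L$ generate a group whose order divides $24\cdot8\cdot4=3\cdot2^8$. Let $\tilde H$ be the inverse image of $H$ in this group. Then $X/H=V/\tilde H$, and 2.4 applies. ∎

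In 4.5 of the arXiv version of [FS1], the third generator is printed as the sign change of $x_4$ alone. That substitution sends $\omega$ to $-\omega$, so the sign of $x_5$ has to be changed with it.
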